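\documentstyle[aps,preprint]{revtex}

\begin{document}

\title{Exact total-energy ground states of a tiling model for decagonal Al-Ni-Co}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Total-energy simulations describe decagonal Al-Ni-Co as a tiling by
hexagons, boats and stars whose edges carry NiNi or AlCo pairs, but
annealing finite cells cannot establish the optimum or its long-range
order. Here we find the exact ground-state energy of this model for
every fraction $x$ of AlCo edges, allowing repulsive Ni-Co as well as
Ni-Ni contacts. An explicit perfect quasicrystal attains the minimum at
every composition, with the possible exception of $x_c=\tau/(2\sqrt5)$,
where $\tau$ is the golden mean. When Ni-Ni contacts cost the most, as in
the fitted Hamiltonian, the smallest optimal five-fold symmetric
decoration of a Penrose tiling has a length scale that diverges as
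$|x-x_c|^{-1/2}$.
\end{abstract}

\newpage

Decagonal Al-Ni-Co occurs in several variants~\cite{Ritsch}, of which the
simplest is the ``basic Ni'' phase near
Al$_{0.70}$Ni$_{0.21}$Co$_{0.09}$. By annealing a lattice gas with
quantum-based pair potentials, Mihalkovi\v{c} {\it et al.}~\cite{M} found
that its atoms decorate a hexagon-boat-star (HBS) supertiling of edge
$a=6.41$~\AA. Each edge carries a NiNi pair or, at higher Co content,
sometimes an AlCo pair. The energy is dominated by a cost for two NiNi
edges meeting at $72^\circ$, fitted as 0.218~eV~\cite{HMW}. Widom {\it et
al.}~\cite{WAM} showed that without AlCo edges this energy counts the
stars, and argued that AlCo edges add a term favoring crystals. Penrose
order has been seen in simulations of a binary toy alloy~\cite{Lim}, and
there are rigorous results for interactions built from matching
rules~\cite{Rigorous}. None of these studies determines the optimum for
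Al-Ni-Co when the tiling and the chemical order vary together.

We solve that problem within the tiling model. The allowed structures are
all HBS tilings, repeated periodically along the decagonal axis, with a
fraction $x$ of the edges carrying AlCo in either orientation. The
composition is then~\cite{M} approximately
Al$_{0.700+0.104x}$Ni$_{0.207(1-x)}$Co$_{0.093+0.104x}$. At each
$72^\circ$ (``acute'') tile corner, the end atoms of two edges are in
contact. We take the energy per edge to be
\begin{equation}
E=J\,n_{\rm NiNi}+J'\,n_{\rm NiCo}+J''\,n_{\rm CoCo},
\label{H}
\end{equation}
where the $n$ count contacts. Contacts involving Al cost nothing. We
assume $J>0$, $J'\ge0$ and $J''\ge K$, where $K=\min(J,J')$. The
Hamiltonian of Refs.~\cite{M,HMW} is the case $J'=J''=0$. The extra terms
allow a Co end to be less favorable than an Al end. Unless stated
otherwise, all counts are per edge in the limit of a large sample.

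We use four geometrical properties (see Table~\ref{tiles}): (A) Vertices
are even or odd, and every edge joins one of each kind; (B) No tile has
two consecutive acute corners, so an edge borders at most one acute corner
on each side; (C) A vertex with $d$ edges and $c$ acute corners has
$(d,c)=(2,0)$, $(3,1)$, $(3,2)$, $(4,3)$ or $(5,5)$, and its acute corners
are consecutive; (D) If $h$, $b$ and $s$ count hexagons, boats and stars,
the tiles contain $h+3b+5s$ fat and $2h+b$ thin rhombi, one rhombus per
edge in all.

We fix the ratio of fat to thin rhombi at the quasicrystal value $\tau$.
Together with $x$, this fixes the atomic content. Mixtures of crystals
with the same content remain among the competitors. Summing angles, the
number of vertices is
\[
v=2h+3b+4s=(4\tau^{-1}+3\tau^{-2})/5=\tau/\sqrt5 ,
\]
and the number of acute corners is $2h+3b+5s=v+s$, in agreement with
Ref.~\cite{WAM}. Three compositions will be special:
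\[
x_1=3v-2\approx0.171,\qquad x_c=v/2\approx0.362,\qquad x_2=2-2v\approx0.553 .
\]

A {\it perfect quasicrystal} will mean a structure with bounded phason
coordinate and pure Bragg diffraction. An HBS tiling is a {\it Penrose
decoration of range $\ell$} if the tiles containing any point are
determined by a Penrose rhombus tiling within distance $\ell$ of that
point. The rule must commute with translations and with rotations by
$72^\circ$. The Penrose edge may have any length up to $\ell$.

Our results are as follows. (i) The infimum of $E$ over all tilings and
all chemical arrangements is
\begin{equation}
e(x)=(J-K)\max(v-2x,\,0)+K\max(v-2x,\;x_2-x,\;0).
\label{e}
\end{equation}
(ii) A perfect quasicrystal, whose tiling is a star-free Penrose
decoration, attains $e(x)$ for every $x$ if $J'\ge J$, and for every
$x\ne x_c$ if $J'<J$. (iii) If $J'<J$, the least range of a Penrose
decoration that supports a ground state lies between two positive
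constants times $a|x-x_c|^{-1/2}$. At $x_c$ no finite range suffices.

We first show that nothing lies below $e(x)$. Let $n_{\rm TT}$ count all
contacts between two transition-metal (TM) atoms, so that
$E\ge(J-K)n_{\rm NiNi}+Kn_{\rm TT}$. By (B) an AlCo edge removes at most
two Ni-Ni contacts, hence
\begin{equation}
n_{\rm TT}\ge n_{\rm NiNi}\ge v+s-2x .
\label{b1}
\end{equation}
Next consider the five possible edge directions around one vertex. If $t$
of them hold a TM end atom, these form at most two consecutive runs, and
so make at least $t-2$ contacts. There are $2-x$ TM ends on $v$ vertices,
hence
\begin{equation}
n_{\rm TT}\ge 2-x-2v=x_2-x .
\label{b2}
\end{equation}
Together these give $E\ge e(x)$.

Reaching the bound is a problem of pairing corners. Two acute corners that
share an edge form a {\it fan pair} if they lie at the same end of it, and
a {\it zigzag pair}~\cite{WAM} if they lie at opposite ends. By (C) the
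largest number of disjoint fan pairs at a vertex is $c-d+2$. In a
star-free tiling this sums to $3v-2=x_1$, which also equals $b$. A {\it
pairing} of a star-free tiling is a set of disjoint pairs that includes
this full number of fan pairs. If it has $z$ zigzag pairs and leaves $u$
corners unpaired, then $2x_1+2z+u=v$.

A pairing tells us where to put the AlCo. Direct every edge from its even
to its odd end. Exactly one of the two edges of an acute corner has that
corner on its left, and we say the corner {\it owns} it. By (B) no edge
has two owners, and the edge shared by a pair is owned by one of its
members. Starting from all NiNi, convert edges to AlCo with Al at the
owner's vertex, in the following order: (I) the $x_1$ edges shared by fan
pairs; (II) the $z$ edges shared by zigzag pairs; (III) the $u$ edges
owned by unpaired corners; (IV) the $z$ edges owned by the other members
of zigzag pairs. Stop when the fraction $x$ is reached.

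Each edge of classes I and II removes two Ni-Ni contacts, up to
$x=x_c-u/2$. None is left when class III ends, at $x=x_c+u/2$. Each edge
of class I brings Al to two corners, and each later edge brings Al to its
owner. Thus $n_{\rm TT}$ equals $v-2x$ up to $x_1$, and $x_2-x$ from there
until class IV ends at $x_2$. Beyond $x_2$ the remaining edges can be
converted at no cost. No Co-Co contact ever arises, because a corner
without Al still has Ni on the edge it owns. Therefore
\begin{equation}
E=e(x)\quad\mbox{whenever } J'<J \mbox{ and } |x-x_c|\ge u/2 .
\label{crit}
\end{equation}
It remains to find star-free quasicrystals with pairings of arbitrarily
small $u$.

We build them by edge substitution, using the product grids described by
Hibma~\cite{Hibma}. Set $a=1$ and $\omega=e^{i\pi/5}$. Let the digit $j$
(mod 10) denote the step $\omega^j$, with even steps leaving even
vertices. The cell $(j,k)$ is the rhombus spanned by steps $j$ and $k$,
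with signed area $\sin[(k-j)\pi/5]$. Up to translations and rotations by
$72^\circ$, every fat rhombus is $(0,3)$ and every thin rhombus is
$(9,3)$. Choose a word of steps with sum $\lambda$. Multiply the vertices
of a parent rhombus tiling by $\lambda$, and replace each edge, traversed
in its even direction, by the correspondingly rotated word. Replace each
rhombus by the grid of cells formed from one letter of each of its two
sides.

This defines a continuous, piecewise affine map of the plane. It stays a
bounded distance from multiplication by $\lambda$, so it has degree one:
the cells, counted with sign, cover almost every point once. Discard cells
of zero area and cancel coincident cells of opposite sign. If only
positive cells remain, they tile the plane. They meet edge to edge,
because each directed unit segment in the cell boundaries is cancelled by
its reverse, and neither deletion spoils this.

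The word $01$ gives the substitution of Lan\c{c}on and Billard~\cite{LB},
which we call {\it bending}. The sides of the fat rhombus $(0,3)$ become
$01$ and $43$, and its four cells fill the boat with boundary $01436589$.
The sides of the thin rhombus $(9,3)$ become $09$ and $43$, and its three
cells of nonzero area fill the hexagon $034589$. Bending therefore turns
{\it any} rhombus tiling into a star-free HBS tiling, whose even vertices
are the parent's vertices. We name a corner by its two letters, and call
the boat's corner $90$ the keel and its acute corner $36$ the mast.

Let $T_0$ be the bent Penrose tiling, whose parent rhombi have edge
$|1+\omega|a=12.2$~\AA. Its even vertices carry no reflex corners, so each
has one, three or five acute corners. There are $3b+h$ such corners on
$b+h$ even vertices, and they provide all $b$ fan pairs. The only acute
corners at odd vertices are the hexagon tips $03$, so every zigzag pair
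contains one of these.

The two edges at such a tip lead to the obtuse corners of the thin parent
rhombus. If an obtuse corner spans directions $j$ to $j+4$, the edge from
the tip arrives along parent side $j$ for odd $j$, and along side $j+4$
for even $j$. Bending sends a parent side of direction $k$ off along $k$
if $k$ is even, and along $k+1$ if $k$ is odd. Hence a neighboring parent
angle of $72^\circ$ across that side stays acute, while one of $108^\circ$
or $144^\circ$ becomes $144^\circ$.

In a Penrose tiling each thin rhombus has one obtuse corner at a vertex
with angles $(108^\circ,108^\circ,144^\circ)$, which yields no zigzag
pair. The other is at a vertex $(72^\circ,144^\circ,144^\circ)$ or
$(72^\circ,72^\circ,72^\circ,144^\circ)$~\cite{deBruijn}. Each vertex of
these last two kinds yields exactly one zigzag pair. (Where two obtuse
corners meet, their values of $j$ have equal parity, so just one of the
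two sides borders the $72^\circ$ angle.) These pairs are disjoint. Each
uses an outermost acute corner of its even vertex, so the fan pairs can be
chosen to avoid them. The vertices in question are the interior vertices
of the hexagons and boats of the Penrose HBS tiling. Its tile ratio
$\sqrt5\tau:\sqrt5:1$ gives $\tau^{-3}$ of them per parent rhombus. Since
$T_0$ has $\tau^{-1}$ boats and $|1+\omega|^2=\tau+2$ edges per parent
rhombus,
\[
x_c-u/2=x_1+z=\frac{\tau^{-1}+\tau^{-3}}{\tau+2}=\tau^{-3}.
\]
By (\ref{crit}), when $J'<J$ the tiling $T_0$ supports a ground state for
$x\le\tau^{-3}\approx0.236$ and for $x\ge v-\tau^{-3}\approx0.488$.

When $J'\ge J$ the same tiling serves for all $x$. Convert the classes in
the order I, III, IV, II, which leaves $n_{\rm TT}$ optimal. Every zigzag
pair of $T_0$ belongs to the pairing, so only edges of class II have an
acute corner at their Co end. That corner has already received Al from
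class IV. Thus all TM contacts are Ni-Ni, and $E=Jn_{\rm TT}=e(x)$.

To approach $x_c$ when $J'<J$ we need larger units. Bend a row of $p$
cells $(0,3)$, running in direction $0$ and followed by one cell $(9,3)$.
The result is $p$ boats and a hexagon, with boundary
\[
(01)^p\,0\;34\;(56)^p\,5\;89 .
\]
Each mast forms a fan pair with the corner $58$ of the next tile. The
remaining boat corners, $14$, lie on the steps $1$ of the ``keel side''
$(01)^p0$. The boundary is centrally symmetric, so we may {\it turn} the
row by $180^\circ$ without disturbing any other tile.

Now stack two such rows and turn the lower one. It becomes the image of
the upper row under a half turn about the midpoint of their common side.
Every step $1$ of that side then carries a free corner from each row, and
these pair up. Such a {\it double row} is completely paired, except for
a bounded number of corners at its ends. By reflection the same holds for
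columns of cells $(0,3)$, running in direction $3$ and topped by a cell
$(0,4)$. The free corners on the keel side of a column lie on edges
parallel to $\omega^3$. Finally, a straight row of thin cells bends to a
row of hexagons whose tips pair across the shared edges, again except at
the ends.

A large block of double rows would still have unpaired corners all along
two of its sides. We remove these by closing the block with columns.
Consider an {\it array} of $n$ stacked rows, with $n$ even, each reading
\begin{equation}
(0,3)^p\,(9,3)^q\,(0,3)^2,\qquad p,q\ge2,
\label{array}
\end{equation}
with a cell $(0,4)$ above each fat column. Bend it, number the rows from
the bottom, and make three changes: (1) Turn columns $1$ and $p+q+1$; (2)
In each odd row, turn boats $2,\dots,p$ together with the first hexagon;
(3) In each even row, turn the last hexagon together with the boat on its
right.

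To check that (3) is allowed, let $r$ be the original keel of a boat in
column $p+q+1$. The right side of the last hexagon in that row is the path
$34$ starting at $r+\omega^4$. After (1) this path is the left side of an
inverted boat, so the two tiles form a turned row of length one. After all
three changes, the boats between the two outer columns form double rows of
lengths $p-1$ and $1$.

The boat, the inverted boat and the hexagon $034589$ each have two edges
parallel to $\omega^3$, with a different acute corner on each. The two
outer columns now face inward with their keel sides, so their free corners
also lie on such edges. Pair across all edges parallel to $\omega^3$
between the outer columns. This accounts for both tips of each hexagon and
two corners of each inner boat. The third corner is paired within its
double row. The bent top and bottom of the array consist of steps $0$, $1$
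and $9$, so no pairs are lost along them. The only exceptions occur at the
ends of columns $1$, $p+q+1$ and $p+q+2$. Their number is bounded
independently of $n$, $p$ and $q$.

We now fit one array into each Penrose rhombus. For even $n\ge2$, use the
word $00\,11\,0^n\,99\,00\,11$, whose sum is
$\lambda_n=n+4+4\omega+2\omega^{-1}$. The sides of the parents $(0,3)$ and
$(9,3)$ become
\begin{eqnarray*}
\mbox{direction }0:&\quad&00\;11\;0^n\;99\;00\;11,\\
\mbox{direction }9:&\quad&00\;99\;88\;9^n\;00\;99,\\
\mbox{direction }3:&\quad&44\;33\;22\;3^n\;44\;33 .
\end{eqnarray*}
The only negative cells are $(8,4)$, in the thin parent. They lie in the
products of the subword $8899$ with the two subwords $4433$. In each
product the block $88\times44$ coincides with the positive block
$99\times33$ and cancels it. We therefore obtain a rhombus tiling, which
we bend.

In the fat parent, $0^n\,99\,00$ times $3^n$ is an array (\ref{array})
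with $(p,q)=(n,2)$. In the thin parent, $00\,99\,88\,9^n\,00$ times $3^n$
is an array with $(p,q)=(2,n+2)$. Its cells $(8,3)$ have no area. They
slide the later columns by two rows, which loses only a bounded number of
pairs. In both parents the letter $4$ after $3^n$ supplies the cells
$(0,4)$.

Apart from at most 100 cells per parent, everything else lies in rows or
columns along a run of $n$ equal letters. Those made of thin cells pair as
they stand. Those made of fat cells come in adjacent twos, because all
other letters are doubled. Each has the thin cell needed for turning at
the proper end: (a) Cells $(0,3)$ along $0^n$ are followed by $(9,3)$, and
along $3^n$ by $(0,4)$; (b) Cells $(1,3)$ along $3^n$, and cells $(0,2)$
along $0^n$, are preceded by $(1,2)$; (c) Cells $(9,2)$ along $9^n$ are
preceded by $(8,2)$. Read backward, the three cases in (b) and (c) are the
standard row rotated by $288^\circ$, the standard column rotated by
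$72^\circ$, and the standard row rotated by $144^\circ$. No hexagon is
needed twice: the only shared supply is a $2\times2$ block of cells
$(1,2)$, from which the turned row and the turned column take opposite
corners. So all of these can be made into double rows or double columns.
Call the resulting tiling $T_n$.

We have paired all but a bounded number of corners per parent rhombus. All
but a bounded number of boats have their mast in a fan pair, with a
partner that is not a mast. Since the full number of fan pairs is $b$,
the vertices that lack their share are also bounded in number per parent.
At each of them, undo the pairs that touch the vertex and install a full
set of fan pairs. This gives a pairing. As there are
$(\tau+2)|\lambda_n|^2>n^2$ edges per parent rhombus,
\begin{equation}
u\le C/n^2
\label{u}
\end{equation}
with $C$ independent of $n$.

The structures on $T_0$ and $T_n$ are perfect quasicrystals. Their
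vertices are Penrose vertices multiplied by a fixed element of
${\bf Z}[\omega]$, plus offsets from a finite set. The phason coordinate,
obtained by $\omega\to\omega^3$, is therefore bounded, which also gives
the required ratio $\tau$ of fat to thin rhombi. Make the remaining free
choices by any fixed local rule; the chemical pattern need not share the
rotational symmetry. Each class of edges is then a finite union of
translated cut-and-project sets with polygonal windows. In the last,
partly converted class, select the edges by intersecting these windows
with a disk, whose radius tunes $x$ continuously. Such regular
cut-and-project structures have pure Bragg diffraction~\cite{Hof}.

Equations (\ref{crit}) and (\ref{u}) now prove (ii). They also prove (i),
since $e(x)$ is continuous and converting one edge changes the energy by a
bounded amount. Because $T_n$ is a Penrose decoration with range of order
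$n$, they prove the upper bound in (iii).

For the lower bound, call a set of acute corners an {\it odd group} if it
has an odd number of members and shares no edge with any other acute
corner. The five corners at a five-fold vertex are an example. Let $m$
count disjoint odd groups. If $k$ AlCo edges touch a group and remove $r$
Ni-Ni contacts, call $2k-r\ge0$ its waste. The waste and the surviving
Ni-Ni contacts of an odd group add to an odd number, hence to at least
one. The waste of the whole tiling is $2x-(v+s-n_{\rm NiNi})$, so
$s+m\le2n_{\rm NiNi}-(v-2x)$. For $J'<J$, any ground state has
$n_{\rm NiNi}=\max(v-2x,0)$, and therefore
\begin{equation}
s+m\le2\,|x-x_c| .
\label{odd}
\end{equation}

Now take a Penrose decoration of range $\ell$, and group its parent rhombi
into inflated rhombi with edge $L$ between $2\ell$ and $2\tau\ell$. The
star centers of the inflated Penrose HBS tiling number
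$1/(\sqrt5\tau^5)$ per inflated rhombus. Around each, the parent tiling is
five-fold symmetric beyond distance $\ell$, so the decoration must put a
star or a five-fold vertex there. Thus
$s+m\ge(a/2\tau\ell)^2/(\sqrt5\tau^5)$. Comparison with (\ref{odd})
completes the proof of (iii).

The five-fold symmetry of our rules cannot be raised to ten-fold. Suppose
a star-free Penrose decoration commuted with rotation by $36^\circ$.
Penrose vertices have four levels mod 5~\cite{deBruijn}, and each level
contains centers of arbitrarily large five-fold symmetric patches. These
centers must become HBS vertices, which have only two levels, even and
odd. Differences of the centers generate a ${\bf Z}[\omega]$-module $G$ of
rank one. Both level differences are additive on $G$ and unchanged by
rotation through $72^\circ$. They therefore factor through
$G/(1-\omega^2)G\cong{\bf Z}_5$ and are proportional. Rotation by
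$36^\circ$ exchanges even and odd vertices, so the constant of
proportionality is not zero. The HBS vertices would then occupy four
levels, a contradiction. For $J'<J$ and $x\le x_c$, ground states have
$s=0$ by (\ref{b1}). In that range no local rule with the $10_5$ screw
symmetry of Ref.~\cite{M} turns a Penrose tiling into a ground state.

We compare these results with the simulations and with experiment (see
Table~\ref{comp}). The composition Al$_{0.720}$Ni$_{0.166}$Co$_{0.114}$
annealed in Ref.~\cite{M} has $x=0.2$. There $T_0$ is optimal for all the
couplings we allow. With the fitted $J$ and $J'=0$, the exact minimum is
70.5~meV per edge. By (\ref{b1}) the Penrose HBS supertiling lies at least
8.7~meV per edge higher, however its edges are decorated. The 20~\AA\ ring
seen in electron microscopy is identified~\cite{M,HMW} with two hexagons
and a boat. The hexagons have obtuse corners at both ends of the edges
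they share with the mast, so the mast alone is an odd group. For $J'<J$,
Eq.~(\ref{odd}) thus predicts that these rings disappear from {\it every}
ground state as the composition approaches
Al$_{0.74}$Ni$_{0.13}$Co$_{0.13}$.

The solution is exact for the tile Hamiltonian, not for the full pair
potentials. It omits relaxation, stacking disorder and the ``bow tie''
tiles, which the simulations find at $x=0$ but not at $x=0.2$~\cite{M}. We
know of no fit for $J'$. The deep Al-Co potential well suggests that it
may be large, and if $J'\ge J$ the divergence at $x_c$ is absent. The
ground states are also not unique, since the construction of $T_n$ accepts
random parent tilings. The contact energy therefore permits perfect
quasiperiodicity without enforcing it, and we do not claim that $T_0$ is
the structure of laboratory samples. We leave open whether, for $J'<J$, a
perfect quasicrystal that is not a Penrose decoration attains the minimum
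exactly at $x_c$.

We started from the effective interaction that total-energy simulations
identified, and reduced the joint ordering of tiles and chemical species
to a pairing of acute corners. This gave the ground-state energy at all
compositions. It also gave explicit quasicrystals that no crystal, mixture
of crystals or random tiling in the model can undercut. For the fitted
Hamiltonian, the larger structural units anticipated in Ref.~\cite{M} are
unavoidable among Penrose decorations, and they grow without limit near a
single composition.

\newpage

\begin{table}[!ht]
\begin{tabular}{|l|l|l|l|}
\hline
\hline
Tile & Boundary & Acute corners & Fat, thin rhombi \\
\hline
Hexagon & 034589 & 03, 58 & 1, 2 \\
Boat & 01436589 & 14, 36, 58 & 3, 1 \\
Star & 0325476981 & 03, 25, 47, 69, 81 & 5, 0 \\
\hline
\hline
\end{tabular}
\caption{Tile boundaries, traced counterclockwise. A change of $+3$, $+1$
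or $-1$ between successive digits is a corner of $72^\circ$, $144^\circ$
or $216^\circ$, respectively.}
\label{tiles}
\end{table}

\begin{table}[!ht]
\begin{tabular}{|l|l|l|l|}
\hline
\hline
$x$ & Al, Ni, Co (\%) & $e(x)$ & Comments \\
\hline
0 & 70.0, 20.7, 9.3 & $0.724J$ & All edges NiNi \\
$x_1$ & 71.8, 17.2, 11.1 & $0.382J$ & Fan pairs exhausted \\
0.2 & 72.0, 16.6, 11.4 & $0.324J+0.029K$ & Simulated in Ref.~\cite{M} \\
$\tau^{-3}$ & 72.4, 15.8, 11.7 & $0.251J+0.065K$ & Pairs of $T_0$ exhausted \\
$x_c$ & 73.7, 13.2, 13.0 & $0.191K$ & Range diverges if $J'<J$ \\
$x_2$ & 75.7, 9.3, 15.0 & 0 & No TM contacts at corners \\
\hline
\hline
\end{tabular}
\caption{Special compositions and ground-state energies per edge, rounded
from Eq.~(\ref{e}).}
\label{comp}
\end{table}

\end{document}
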